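\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\overline{\mathfrak{e}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\aper}{\operatorname{aper}}
\newcommand{\diam}{\operatorname{diam}}

\title{Sharp roundness estimates for Markovian explorations\\ of random planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
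Curien and Marzouk proved that, with probability $1-\varepsilon$, the region revealed by $n$ steps of any peeling process of an infinite discrete stable map of type $a\in(\frac32,\frac52]$ lies between the hulls of two balls with radii of order $n^{1/(2a-2)}$. We determine how these radii depend on $\varepsilon$. The optimal inner radius is proportional to $\varepsilon^{1/(2\gamma)}$, where $\gamma=\gamma(a)$ solves an explicit equation, and we identify a worst algorithm. For $a<\frac52$ the optimal outer radius is proportional to $\varepsilon^{-1/(2a-3)}$. We deduce an almost sure roundness theorem with optimal powers of the logarithm, and the exact exponent of the probability that a peeling process can keep the root exposed.
\end{abstract}

\section{Introduction}

\paragraph{Peeling and roundness.}
A peeling process reveals a random planar map step by step, following an algorithm which only sees the part already revealed. The idea is due to Watabiki and was made rigorous by Angel~\cite{An}; we use the version of Budd~\cite{Bu} and refer to~\cite{Cu} for background. The algorithm has surprisingly little influence on the revealed region. Benjamini \& Curien~\cite{BC} showed that an exploration of the Uniform Infinite Planar Quadrangulation (UIPQ) cannot run far ahead. Curien \& Marzouk~\cite{CM} showed, for all discrete stable maps, that it cannot leave much behind either, so that it reveals roughly a ball.

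Their theorem is a tightness statement with no rate, and they left open the almost sure version with logarithmic corrections. The closest quantitative result that we know concerns a single edge in maps with bounded face degrees~\cite{CM18}. (The recent work~\cite{MR} on continuum peeling addresses different questions.) Here we find the true cost of deviating from a ball.

\paragraph{The model and the main result.}
Give to each rooted bipartite planar map the weight $\prod_f q_{\deg(f)/2}$. As in~\cite{CM,CMsub}, the sequence $\q$ is \emph{critical of type} $a\in(\frac32,\frac52]$; the consequences of this that we use are recalled in Section~\ref{sec:peeling}. Critical sequences with finite support, such as that of the UIPQ, have $a=\frac52$. Let $\M_\infty$ be the infinite $\q$-Boltzmann map and $\rho$ its origin, and put
\[\alpha=a-1,\qquad \beta=a-\tfrac32,\qquad d=a-\tfrac12.\]
Let $B_r$ be the set of vertices at distance at most $r$ from $\rho$. Its hull $\overline B_r$ is obtained by adding the finite components of the complement. For a filled-in peeling exploration $(\e_n)_{n\ge0}$, the \emph{inner radius} $R_n^-$ is the distance from $\rho$ to the boundary of $\e_n$. The \emph{outer radius} $R_n^+$ is the least $R$ such that $\overline B_R$ contains all the vertices of $\e_n$. Both are non-decreasing in $n$, and $R_n^-\le R_n^+$. By~\cite{CM}, both are of order $n^{1/(2\alpha)}$ in probability.

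Let $\gamma=\gamma(a)$ be the unique solution in $(0,\beta)$ of
\begin{equation}\label{eq:gamma}
\frac{\Gamma(\beta-\gamma)\,\Gamma(\gamma+\frac32)\,\sin(\pi\gamma)}{\Gamma(a)}=\int_0^{1/2}x^{\gamma+1/2}(1-x)^{-a}\,\mathrm dx .
\end{equation}
Numerically, $\gamma(\frac52)\approx0.221$. The \emph{evasive algorithm} selects a boundary point closest to $\rho$ and peels diametrically opposite to it until it is swallowed; it then selects a new closest point, and so on.

\begin{thm}\label{thm:main}
Let $\q$ be critical of type $a\in(\frac32,\frac52]$. There exist $0<c<C<\infty$, depending only on $\q$, with the following properties.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $r_\delta$ such that, for all integers $r\ge r_\delta$ and $n$ with $L=n^{1/\alpha}/r^2\ge1$,
\begin{align*}
\P(R_n^-\le r)&\le C\,L^{-\gamma+\delta}&&\text{for every algorithm,}\\
\P(R_n^-\le r)&\ge c\,L^{-\gamma-\delta}&&\text{for the evasive algorithm.}
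\end{align*}
\item[(ii)] For every algorithm and all $n\ge1$ and $R>0$ with $L=R^2/n^{1/\alpha}\ge1$,
\[\P(R_n^+\ge R)\le C\,L^{-\beta}.\]
If $a<\frac52$, then also $\P(R_n^+\ge R)\ge c\,L^{-\beta}$. If $\q$ has finite support, then $\P(R_n^+\ge R)\le C_kL^{-k}$ for every $k$, with $C_k$ depending only on $\q$ and $k$.
\end{enumerate}
\end{thm}

Since $c$ and $C$ do not depend on $\delta$, the loss $L^{\pm\delta}$ disappears when $n\to\infty$ with $L$ fixed. The bounds in (ii) are proved for the largest distance from $\rho$ to a boundary vertex, so by~\cite[Eq.~(1)]{CM} the upper bounds also apply to the hulls of faces used there. Thus the unspecified constants in~\cite[Theorem~1]{CM} can be taken to be
\[c_\varepsilon=c\,\varepsilon^{1/(2\gamma)}\qquad\text{and}\qquad C_\varepsilon=C\,\varepsilon^{-1/(2a-3)}.\]
For the radii $R_n^\pm$, the first order is optimal for every $a$ and the second for every $a<\frac52$.

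\begin{rem}
When $a=\frac52$ we do not determine the exact decay in (ii), which depends on the tail of $\q$. Non-bipartite maps are not treated.
\end{rem}

\paragraph{Almost sure roundness.}
Our first corollary gives the almost sure form of the roundness theorem anticipated at the end of the introduction of~\cite{CM}, with optimal exponents.

\begin{cor}\label{cor:as}
For every algorithm, almost surely,
\[\liminf_{n\to\infty}\frac{\log(n^{-1/(2\alpha)}R_n^-)}{\log\log n}\ge-\frac1{2\gamma}
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log(n^{-1/(2\alpha)}R_n^+)}{\log\log n}\le\frac1{2a-3}.\]
The first inequality is an equality for the evasive algorithm. The second is an equality for every algorithm if $a<\frac52$. If $\q$ has finite support, the $\limsup$ equals $0$.
\end{cor}

\paragraph{Swallowing the root.}
For bounded face degrees, it is proved in~\cite{CM18} that the root edge is still exposed at time $n$ with probability at most $n^{-2c_*/3+o(1)}$, where $c_*\approx0.128$. We obtain the exact exponent for the origin, for all $a$.

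\begin{cor}\label{cor:root}
We have $\sup_{\A}\P(\rho\in\partial\e^\A_n)=n^{-\gamma/\alpha+o(1)}$, the supremum being over all algorithms.
\end{cor}

The constant $c_*$ solves~\eqref{eq:gamma} with $a=\frac52$ and the right-hand side halved, so $c_*<\gamma(\frac52)$. Hence the bound of~\cite{CM18}, although correct, is not attained by peeling opposite to the root, contrary to what is stated there. That bound lets the root survive with probability $\frac12$ whenever more than half of the boundary is swallowed, whereas for this algorithm such a step is always fatal.

\paragraph{Method.}
As in~\cite{CM18}, the exponent comes from steps which swallow a macroscopic part of the boundary. The difficulty in (i) is that the algorithm need not decide in advance which point of $B_r$ to protect, and a union bound over these points loses a power of $r$. We avoid this loss in two steps. First we prove the one-point estimate for a vertex which is \emph{not} on the boundary, by running the algorithm on top of an exploration that has already revealed this vertex. Then we observe that if one point of $B_r$ is spared, so is, with positive probability, a positive fraction of a slightly larger ball. A first moment bound is then sharp. From~\cite{CM} we borrow the idea of accumulating volume near the origin in swallowed bubbles, and from~\cite{BC,CM} the use of the aperture.

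\medskip
Throughout, $c,C$ are positive constants depending only on $\q$, and never on the algorithm or on $\delta$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Harmless integer parts are omitted.

\section{The peeling process and the proof of the theorem}

\subsection{Filled-in explorations and their perimeter}\label{sec:peeling}

Let $\M^{(p)}$, $\M^{(p)}_\bullet$ and $\M^{(p)}_\infty$ be the finite, the pointed and the infinite Boltzmann map with a general boundary of length $2p$. We write $\rho$ for the root corner, $v_*$ for the distinguished vertex and $|\cdot|$ for the number of vertices. The map $\M^{(p)}_\bullet$ is $\M^{(p)}$ biased by its size, with $v_*$ uniform. Doubling the root edge identifies $\M_\infty$ with $\M_\infty^{(1)}$.

We describe an exploration through its unexplored part $U_n$, starting from $U_0=\M^{(p)}_\infty$ under $\P_p$. The outer face of $U_n$ has $2P_n$ \emph{sides} and $2P_n$ \emph{corners}, which are the edges and vertices of the hole of $\e_n$. At each step the algorithm picks a side, using only the past and independent randomness, and the corresponding edge is deleted. Either a new face merges with the outer face, or the edge is a bridge, that is, the side is glued to another side. In the second case the finite component, called the \emph{bubble}, is swallowed, and $U_{n+1}$ is the infinite component.

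Let $V_n$ be the number of vertices outside $U_n$ (the inner vertices of $\e_n$), let $P_n^*=\max_{t\le n}P_t$, and let $(\F_n)$ be the filtration of the exploration. The distance $R_n^-$ from $\rho$ to $U_n$ is achieved by a path of $\e_n$ ending at some corner, which we call a \emph{closest corner}. In particular $R_n^-$ is $\F_n$-measurable.

We use the following facts from~\cite{Bu,Cu}; see also~\cite[Section~3]{CMsub}. Put $h^\downarrow(k)=4^{-k}\binom{2k}k$ and $h(k)=2kh^\downarrow(k)$, so that $h$ is increasing and $h(k)\sim2\sqrt{k/\pi}$. There are a law $\nu$ on $\mathbb Z$, positive on the negative integers, and $\kappa>0$ such that, as $k\to\infty$,
\begin{equation}\label{eq:tails}
k^a\nu(-k)\to\kappa,\qquad k^\alpha\nu([k,\infty))\to\kappa\cos(a\pi)/\alpha,\qquad \E|\M^{(k)}|\asymp k^d,
\end{equation}
and $\sum_{k\ge1}k^{3/2}\nu(k)<\infty$ if $a=\frac52$. Given $\F_n$, the map $U_n$ has the law of $\M_\infty^{(P_n)}$. The perimeter moves from $p$ to $k\ge1$ with probability $\nu(k-p)h(k)/h(p)$. If $k\ge p$, a face is revealed. If $k<p$, an independent copy of $\M^{(j)}$ with $j=p-k-1$ is swallowed, in one of the two directions chosen fairly. It takes away the $2j+1$ consecutive corners starting from the corresponding end of the peeled side. Consequently
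\begin{equation}\label{eq:vol}
\E[V_{n+1}-V_n\mid\F_n]\lesssim\sum_{j\le P_n}j^{d-a}\lesssim P_n^{1/2}.
\end{equation}

The exploration of $\M^{(p)}_\bullet$ which keeps the component of $v_*$ obeys the same rules with $h^\downarrow$ instead of $h$, and stops when the perimeter hits $0$. So for a stopping time $T$ and an event $E\in\F_T$ contained in $\{T<\infty\}$,
\begin{equation}\label{eq:ac}
\P_p(E)=\E_p^\bullet\Big[\frac{P_T}p\mathbf 1_E\Big],\qquad\text{and in particular}\qquad \E_p\Big[\frac p{P_1}\Big]=1-\frac{\nu(-p)}{h^\downarrow(p)}.
\end{equation}
Thus $1/P_n$ is a supermartingale, and
\begin{equation}\label{eq:inf}
\P_p\big(\inf\nolimits_nP_n\le p/2\big)\le\tfrac12.
\end{equation}

Define $g_b(x)=x^b-1+b(x^{-1}-1)$ and
\[\Psi(b)=\int_0^\infty g_b(x)\,\frac{x^{1/2}}{|1-x|^{a}}\big(\ind{x<1}+\cos(a\pi)\ind{x>1}\big)\mathrm dx,\qquad F_b(u)=\int_0^u\frac{x^{b+1/2}}{(1-x)^{a}}\,\mathrm dx.\]
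Up to a constant factor, $\Psi$ is the Lamperti exponent of the stable process conditioned to stay positive~\cite{CC}. We only need the following elementary lemma.

\begin{lem}\label{lem:drift}
As $p\to\infty$, locally uniformly in $b\in(-1,\beta)$,
\[\E_p[(P_1/p)^b]=1+\kappa p^{-\alpha}(\Psi(b)+o(1)).\]
If $\q$ has finite support, this holds for all $b>-1$. The function $\Phi(b)=\Psi(b)-F_b(\frac12)$ is increasing on $[0,\beta)$ and has a unique zero there, which is the solution $\gamma$ of~\eqref{eq:gamma}. Finally, locally uniformly in $b\in(-1,0)$,
\begin{equation}\label{eq:neg}
\E_p[P_1^b]\le p^b-c\,p^{b-\alpha}\qquad\text{for all }p\ge1.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:ac},
\[\E_p[(P_1/p)^b]-1=\sum_{k\ge1}\nu(k-p)\frac{h(k)}{h(p)}g_b(k/p)+O(p^{-\alpha-1/2}).\]
The function $g_b$ has a double zero at $1$. By~\eqref{eq:tails}, the ranges $|k/p-1|\le\eta$, $k/p\le\eta$ and $k/p\ge1/\eta$ contribute to the sum at most a constant times $p^{-\alpha}$ times $\eta^{2-\alpha}$, $\eta^{1/2}$ and $\eta^{\beta-\max(b,0)}$ respectively. For finite support the last range contributes nothing when $p$ is large. The rest of the sum, multiplied by $p^\alpha/\kappa$, converges to the corresponding part of the integral $\Psi(b)$. This proves the first claims.

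Thanks to the double zero, $\Psi(b)$ can be computed term by term, using analytically continued Beta integrals. For $a\neq2$ the term $x^b$ gives
\[\Gamma(1-a)\left(\frac{\Gamma(b+\frac32)}{\Gamma(b+\frac52-a)}+\cos(a\pi)\frac{\Gamma(\beta-b)}{\Gamma(-b-\frac12)}\right)=\frac{\Gamma(\beta-b)\Gamma(b+\frac32)\sin(\pi b)}{\Gamma(a)},\]
by the reflection formula. This vanishes at $b=0$ and $b=-1$, so the other terms contribute nothing and it equals $\Psi(b)$. The case $a=2$ follows by continuity.

For $b\ge0$ we have $\partial_bg_b(x)\ge\log x+x^{-1}-1\ge0$, while $F_b(\frac12)$ decreases in $b$. So $\Phi$ is increasing, and $\Phi(0)<0$. As $b\uparrow\beta$, $\Psi(b)$ tends to $\infty$ if $a<\frac52$, and to $\pi>\frac23=F_0(\frac12)$ if $a=\frac52$. Hence $\Phi$ has a unique zero.

Since $\Psi<0$ on $(-1,0)$, we get~\eqref{eq:neg} for large $p$. For the remaining $p$ it follows from $\E_p[1/P_1]<1/p$ and Jensen's inequality.
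\end{proof}

\begin{lem}\label{lem:perimeter}
Let $p,x,n\ge1$.
\begin{enumerate}
\item[(a)] Under $\P_p$, the number of times $t$ with $P_t\le x$ has mean at most $Cx^\alpha$, and exceeds $\lambda x^\alpha$ with probability at most $Ce^{-c\lambda}$.
\item[(b)] $\E_p[1\wedge(P_n^*/x)]\lesssim p/x+(n^{1/\alpha}/x)^\beta$.
\item[(c)] If $\q$ has finite support, then $\E_1[(P_n^*)^k]\le C_kn^{k/\alpha}$ for every $k\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply~\eqref{eq:neg} with $b=-\frac12$ from the first visit to $[y,2y)$. The mean time spent in this interval is then at most $Cy^\alpha$. Sum over dyadic $y\le x$. The exponential tail follows from the Markov property.

(b) For $p\le x$, by~\eqref{eq:ac},
\[\E_p[P_1\wedge x]-p=\E_p[P_1\wedge x-2p+p^2/P_1]+O(p^{1/2-\alpha}).\]
On $\{P_1\le2p\}$ the integrand is at most $(P_1-p)^2/P_1$, which contributes $O(p^{1-\alpha})$ as in Lemma~\ref{lem:drift}. On $\{P_1>2p\}$ it is at most $P_1\wedge x$, which contributes at most
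\[Cp^{-1/2}\sum_{k>p}\nu(k)k^{1/2}(k\wedge x)\lesssim p^{-1/2}x^{1-\beta}.\]
So the drift of $P_t\wedge x$ is always at most $CP_t^{-1/2}x^{1-\beta}$. By (a), splitting according to whether $P_t\le n^{1/\alpha}$, we have $\sum_{t<n}\E_p[P_t^{-1/2}]\lesssim n^{\beta/\alpha}$. This proves (b) for $P_n$. To pass to $P_n^*$, note that~\eqref{eq:inf} gives $\P_p(P_n^*\ge y)\le2\P_p(P_n\ge y/2)$.

(c) By Lemma~\ref{lem:drift} and Jensen's inequality, $m_t=\E_1[P_t^k]$ satisfies $m_{t+1}\le m_t+C_km_t^{1-\alpha/k}$. Hence $m_n\le C_k'n^{k/\alpha}$, and we pass to $P_n^*$ as before.
\end{proof}

\subsection{Geometric input}

The next two propositions are proved in Section~\ref{sec:trees}. The \emph{aperture} of a map is the largest distance between two of its boundary vertices.

\begin{prop}[Finite maps]\label{prop:finite}
Let $p,r\ge1$ be integers and $y,\lambda\ge1$.
\begin{enumerate}
\item[(a)] $\P(\diam\M^{(p)}_\bullet\ge y)\lesssim p\,y^{-2}$ and $\P(|\M_\bullet^{(p)}|\ge y)\lesssim p\,y^{-1/d}$.
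\item[(b)] There are $c_0>0$ and an integer $C_0$ such that $\P(|\M^{(p)}|\ge c_0p^d,\ \diam\M^{(p)}\le C_0\sqrt p)\ge c$.
\item[(c)] $\P(\aper\M^{(p)}\ge\lambda\sqrt p)\lesssim e^{-c\lambda}$.
\item[(d)] If $p\le r^2$, then in $\M^{(p)}_\bullet$ we have $\P(|B_r|\ge\lambda r^{2d})\lesssim p\,r^{-2}e^{-c\lambda}$.
\end{enumerate}
\end{prop}

Call a step \emph{$s$-rich} if it swallows a bubble with half-perimeter in $[s,2s]$, with at least $c_0s^d$ vertices and with diameter at most $2C_0\sqrt s$. By (b) and the transition probabilities,
\begin{equation}\label{eq:rich}
\text{if }P_t\ge4s,\text{ the next step is $s$-rich in a prescribed direction with probability at least }cs^{-\alpha}.
\end{equation}
After such a step the half-perimeter is at least $s$. The \emph{metric algorithm} always peels a side incident to a closest corner. We let $\tau_r$ be the first time at which it achieves $R^-_t>r$.

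\begin{prop}[Infinite maps]\label{prop:infinite}
Let $p,r\ge1$ be integers and $\lambda\ge1$.
\begin{enumerate}
\item[(a)] If $p\le r^2$, then $\P_p(\tau_r>\lambda r^{2\alpha})+\P_p(|B_r|\ge\lambda r^{2d})\lesssim e^{-c\lambda}$.
\item[(b)] $\P(\aper\M_\infty^{(p)}\ge\lambda\sqrt p)\lesssim e^{-c\lambda}$.
\item[(c)] Let $p\ge2$ and fix $p$ consecutive corners of $\M^{(p)}_\infty$. With probability at least $c$, some other corner starts an infinite simple path which stays at distance at least $c\sqrt p$ from all of them.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with part (ii), and then turn to the inner radius, which is the main point.

\paragraph{The outer radius: upper bound.}
We show that large distances require a large perimeter.

\begin{lem}\label{lem:height}
Let $p\le x$ and let $\theta$ be the first time at which $P_t>x$. For every algorithm and $y\ge1$, we have $\P_p(R_\theta^-\ge Cy^2\sqrt x)\lesssim e^{-cy}$.
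\end{lem}

\begin{proof}
Let $\sigma$ be the first time at which $R_t^-\ge z$. In the pointed map, $\sigma<\infty$ forces $v_*$ to be at distance at least $z$ from $\rho$. By~\eqref{eq:ac} and Proposition~\ref{prop:finite}(a), $\P_p(\sigma<\theta)\lesssim x/z^2$. This is at most $\frac12$ for $z=K\sqrt x$ with $K$ a large constant.

Cut the exploration into stages, each ending when $R^-$ has increased by $z$ since its start. At the start of a stage, apply the preceding bound to the unexplored map rooted at a closest corner. We find that more than $y$ stages are completed before $\theta$ with probability at most $2^{-y}$.

It remains to control the overshoots. A single step increases $R^-$ by at most one plus the aperture of the swallowed bubble. By Lemma~\ref{lem:perimeter}(a) and Proposition~\ref{prop:finite}(c), the mean number of bubbles of aperture at least $y\sqrt x$ swallowed before $\theta$ is at most
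\[Cx^\alpha\sum_{1\le j\le x}j^{-a}e^{-cy\sqrt{x/j}}\lesssim e^{-c'y}.\]
Outside these two exceptional events, $R_\theta^-\le(y+1)(z+y\sqrt x+1)$.
\end{proof}

Let $D_n^+$ be the largest distance from $\rho$ to a boundary vertex of $U_n$. Then $R_n^+\le D_n^+\le R_n^-+\aper U_n$. Let $\theta_j$ be the first time at which $P_t\ge2^j$, and put $Y_j=R^-_{\theta_{j+1}}-R^-_{\theta_j}$, so that $R_n^-\le\sum_{j:\theta_j\le n}Y_j$. By Lemma~\ref{lem:height}, given $\F_{\theta_j}$, all moments of $2^{-j/2}Y_j$ are bounded uniformly in $j$.

If $P_n^*<R^2$ and $R_n^-\ge R/2$, then $Y_j\ge cR(2^j/R^2)^{1/4}$ for some $j$ with $2^j\le P_n^*$. Hence, for every $k\ge1$,
\[\P(R_n^-\ge R/2)\le\P(P_n^*\ge R^2)+C_k\sum_{2^j<R^2}\P(P_n^*\ge2^j)\,(2^j/R^2)^k\le C_k'\,\E\big[1\wedge(P_n^*/R^2)^k\big].\]
By Proposition~\ref{prop:infinite}(b), $\P(\aper U_n\ge R/2)$ obeys the same bound. The upper bounds in (ii), for $D_n^+$ and thus for $R_n^+$, now follow from Lemma~\ref{lem:perimeter}(b) with $k=1$ and from Lemma~\ref{lem:perimeter}(c).

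\paragraph{The outer radius: lower bound.}
We claim that
\begin{equation}\label{eq:bigface}
\P\big(R^+_{t+1}\ge c\sqrt{P_{t+1}}\,\big|\,\F_{t+1}\big)\ge c\qquad\text{on the event }\{P_{t+1}\ge2P_t\}.
\end{equation}
Indeed, the corners of $U_t$ are then consecutive corners of $U_{t+1}$, and there are at most $P_{t+1}$ of them. Proposition~\ref{prop:infinite}(c) provides, with probability at least $c$, an infinite path starting from a vertex of $\e_{t+1}$ and staying at $U_{t+1}$-distance at least $c\sqrt{P_{t+1}}$ from these corners. Any path from $\rho$ to a point of it visits $\e_t$ for the last time at a boundary vertex of $U_t$, and then stays in $U_{t+1}$. So the infinite path avoids $B_R$ for all $R<c\sqrt{P_{t+1}}$, which proves~\eqref{eq:bigface}.

Now let $a<\frac52$. By~\eqref{eq:tails} and the monotonicity of $h$,
\begin{equation}\label{eq:jump}
\P_p(P_1\ge x)\gtrsim p^{-1/2}x^{-\beta}\qquad\text{for }x\ge p.
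\end{equation}
Put $y=n^{1/\alpha}$, and choose a constant $K$ with $\P(P_n^*\le Ky)\ge\frac12$. Let $x=K'R^2$ with $K'\ge2K$ a large constant. The events $\{P_t^*\le Ky,\ P_{t+1}\ge x\}$, $t<n$, are disjoint, and their total probability is at least $cny^{-1/2}x^{-\beta}\gtrsim L^{-\beta}$. Together with~\eqref{eq:bigface}, this completes the proof of (ii).

\paragraph{Protecting one corner.}
From now on we may assume that $0<\delta\le\delta_0:=\frac12\min(\gamma,\beta-\gamma)$. Consider a boundary with a marked corner $x$ and a set $S$ of at most $2\ell$ exceptional sides. Call a peeling step \emph{fatal} if it swallows $x$ and glues the peeled side to a side outside $S$.

\begin{lem}\label{lem:corner}
There is a constant $A$, and for each $\delta$ there is $p_\delta$, such that the following holds.
\begin{enumerate}
\item[(a)] Let $b=\gamma-\delta$, $\ell\ge p_\delta$ and $f(p)=p^b+A\ell p^{b-1}$. For all $p\ge1$ and all choices of $x$, $S$ and the peeled side, $\E_p[f(P_1);\text{not fatal}]\le f(p)$.
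\item[(b)] Let $b=\gamma+\delta$ and $p\ge p_\delta$. If $S=\varnothing$ and the peeled side is incident to the corner opposite to $x$, then $\E_p[P_1^b;\text{not fatal}]\ge p^b$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the corners $1,\dots,2p$ so that the peeled side joins $2p$ to $1$, and let $x$ have number $2pu$. A step to half-perimeter $k<p$ swallows $x$ if and only if $k<(1-u)p$ for one direction, and if and only if $k\le up-1$ for the other.

We count only the outcomes with $k\le\frac34p$. Each has probability $O(p^{-a})$, and at most $4\ell$ of them involve $S$. Hence, uniformly in $u$,
\[\E_p[(P_1/p)^b;\text{fatal}]\ge\kappa p^{-\alpha}\left(\frac{F_b(u\wedge\frac34)+F_b((1-u)\wedge\frac34)}2+o(1)\right)-C\ell p^{-a}.\]
The fraction is at least $F_b(\frac12)$. For $u\in[\frac14,\frac34]$ this is the convexity of $F_b$. For other $u$ it follows from $F_b(\frac34)\ge2F_b(\frac12)$, which is seen by mapping $[0,\frac12]$ onto $[\frac12,\frac34]$ via $t\mapsto(1+t)/2$. With Lemma~\ref{lem:drift} we obtain
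\[\E_p[(P_1/p)^b;\text{not fatal}]\le1+\kappa p^{-\alpha}(\Phi(b)+o(1))+C\ell p^{-a}.\]
When $S=\varnothing$ and $u=\frac12$, the same computation gives equality, without the last term. Since $\Phi(\gamma+\delta)>0$, this proves (b).

For (a) we have $\Phi(b)<0$. So for $p_\delta$ large and $p\ge\ell$,
\[\E_p[P_1^b;\text{not fatal}]\le p^b+C\ell p^{b-1-\alpha}.\]
This also holds for $p<\ell$, because $\E_p[P_1^b]\le p^b+Cp^{b-\alpha}$. By~\eqref{eq:neg} with exponent $b-1$, the drift of $A\ell p^{b-1}$ absorbs the error term for a constant $A$ which is uniform in $b\in[\gamma/2,\gamma]$.
\end{proof}

\paragraph{Protecting one vertex.}
The next proposition is the key step. It extends the one-point estimate to a vertex that the algorithm may never have met. Two explorations of the same map $\M_\infty$ are involved, and we distinguish them by superscripts.

\begin{prop}\label{prop:vertex}
Let $\B$ be a deterministic algorithm and $\tau$ a finite stopping time for it such that $\ell:=P^\B_\tau\ge p_\delta$. Put $X=\max(\ell,(V_\tau^\B)^{1/d})$ and $b=\gamma-\delta$. For every algorithm $\A$, every $y>0$ and every inner vertex $v$ of $\e^\B_\tau$,
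\[\P\big(\exists t:\ V_t^\A\ge y^d\text{ and }v\in U^\A_t\,\big|\,\F^\B_\tau\big)\lesssim(X/y)^b.\]
\end{prop}

\begin{proof}
By conditioning on its auxiliary randomness, we may assume that $\A$ is deterministic. We work conditionally on $\F_\tau^\B$.

\emph{The joint exploration.} Let $\epsilon_1,\epsilon_2,\dots$ be the edges deleted by $\A$. Let $U'_t$ be the infinite component of $U^\B_\tau$ deprived of $\epsilon_1,\dots,\epsilon_t$, so that $U'_t\subset U_t^\A\cap U^\B_\tau$. Define $\e'_t$, $P'_t$ and $V'_t$ accordingly.

Call step $t+1$ \emph{idle} if $\epsilon_{t+1}\notin U'_t$; then $U'_{t+1}=U'_t$. Otherwise the side picked by $\A$ lies on the outer face of $U'_t$, and $U'_{t+1}$ is obtained by peeling it. The submap $\e'_t$ contains $\e_t^\A$, and it contains $\e^\A_{t+1}$ if step $t+1$ is idle. So the outcomes of these steps of $\A$ can be read in $\e'_t$. Hence, once idle steps are removed, $(\e'_t)$ is a peeling exploration continuing $\e^\B_\tau$. Its algorithm runs $\A$ in the known region until $\A$ picks an unexplored edge.

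\emph{A supermartingale.} Let $I_t=\ind{v\in U_t^\A}$, which is non-increasing and determined by $\e'_t$. We claim that $I_tf(P'_t)$ is a supermartingale. Idle steps cannot increase it, so consider a non-idle step with $I_t=1$.

There is a path from $v$ to infinity in $U^\A_t$. Stopping it at its first vertex in $U'_t$ gives a path of $U^\A_t$ that uses no edge of $U'_t$ and ends at a corner $x$ of $U'_t$. Such a path is visible in $\e'_t$, and we choose one by a deterministic rule.

Let $S$ be the set of sides on the outer face of $U'_t$ that are not on the outer face of $U^\A_t$. If an edge of $U'_t$ is incident to an inner face of both $U^\A_t$ and $U^\B_\tau$, then all the edges of this face belong to $U'_t$, and it is an inner face of $U'_t$. So every side in $S$ is on the outer face of $U^\B_\tau$, and $|S|\le2\ell$.

Suppose that the step is fatal for $(x,S)$. Then both sides of $\epsilon=\epsilon_{t+1}$ are on the outer face of $U^\A_t$, so $\epsilon$ is a bridge of $U_t^\A$ as well as of $U'_t$. One endpoint of $\epsilon$ is connected to infinity in $U'_t\setminus\epsilon$, hence in $U^\A_t\setminus\epsilon$. The other endpoint therefore lies in the finite component of $U_t^\A\setminus\epsilon$. It is connected to $x$ through the bubble, and then to $v$, without using $\epsilon$. Thus $I_{t+1}=0$, and the claim follows from Lemma~\ref{lem:corner}(a).

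\emph{From perimeter to volume.} We may assume $y\ge2X$, so that $V'_0\le y^d/2$. Let $\sigma_j$ be the first time at which $P'_t\ge2^j\ell$, and let $J$ be the least integer with $2^J\ell\ge y$. Since $f(\ell)=(1+A)\ell^b$, optional stopping gives $\P(I_{\sigma_j}=1)\lesssim2^{-jb}$. By~\eqref{eq:vol} and Lemma~\ref{lem:perimeter}(a), given the past at time $\sigma_j$, the mean of $V'_{\sigma_{j+1}}-V'_{\sigma_j}$ is at most $C(2^j\ell)^{\alpha+1/2}=C(2^j\ell)^d$.

Since $V_t^\A\le V'_t$, the event in the statement implies that either $I_{\sigma_J}=1$ or
\[\sum_{j<J}I_{\sigma_j}(V'_{\sigma_{j+1}}-V'_{\sigma_j})\ge y^d/2.\]
By Markov's inequality, its probability is at most $C2^{-Jb}+Cy^{-d}\sum_{j<J}2^{-jb}(2^j\ell)^d\lesssim(\ell/y)^b$.
\end{proof}

\paragraph{The inner radius: upper bound.}
Let $r$ be large, and put $s=r^2\ge p_\delta$, $r'=(1+2C_0)r$ and $b=\gamma-\delta$. We first check that an exposed corner comes with a lot of unexplored volume.

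\begin{lem}\label{lem:fat}
Let $p\ge8s$ and let $x$ be a corner of $\M^{(p)}_\infty$. With probability at least $c$, at least $c_0s^d$ vertices lie within distance $2C_0r$ of $x$.
\end{lem}

\begin{proof}
As long as $P_t\ge4s$ and $x$ is exposed, peel so that $x$ has number $2s+1$, in the numbering of Lemma~\ref{lem:corner}. Only a bubble with half-perimeter at least $s$ can swallow $x$, which has probability at most $Cs^{-\alpha}$ per step. By~\eqref{eq:inf}, for a small constant $\eta$, this procedure lasts at least $\eta s^\alpha$ steps with probability at least $\frac14$. At each step, $x$ is swallowed by an $s$-rich step with conditional probability at least $cs^{-\alpha}$, by~\eqref{eq:rich}. Summing over the first $\eta s^\alpha$ steps gives the result.
\end{proof}

We apply Proposition~\ref{prop:vertex} with $\B$ the metric algorithm and $\tau$ the first time $t\ge\tau_{r'}$ at which $P^\B_t\ge s$. The ball $B_{r'}$ is then $\F_\tau^\B$-measurable and consists of inner vertices of $\e^\B_\tau$. By Proposition~\ref{prop:infinite}(a) and Lemma~\ref{lem:perimeter}(a), both $\tau/s^\alpha$ and $|B_{r'}|/s^d$ have exponential tails, uniformly in $r$. For any $m\ge s^\alpha$ and $\lambda\ge1$, Lemma~\ref{lem:perimeter}(b) and~\eqref{eq:vol} give
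\[\P(X>\lambda s)\lesssim\P(\tau>m)+\Big(\frac{m^{1/\alpha}}{\lambda s}\Big)^\beta+\frac{m(\lambda s)^{1/2}}{(\lambda s)^d}.\]
Taking $m=\lambda^\eta s^\alpha$ with $\eta$ small shows that every moment of $X/s$ of order less than $\beta$ is bounded uniformly in $r$. Since $\gamma<\beta$ and $X\ge s$, H\"older's inequality yields
\begin{equation}\label{eq:moment}
\E\big[|B_{r'}|\,X^b\big]\lesssim s^{d+b}.
\end{equation}

We return to the arbitrary algorithm $\A$ and drop the superscript. Put $x_j=2^{j+3}s$, and let $T_j$ be the first time at which both $V_t\ge c_0x_j^d$ and $P_t\ge x_j$. On the event $\{R^-_{T_j}\le r\}$, apply Lemma~\ref{lem:fat} to a closest corner of $U_{T_j}$. It shows that the conditional mean of $|B_{r'}\cap U_{T_j}|$ given $\F_{T_j}$ is at least $cs^d$. Summing Proposition~\ref{prop:vertex} over $v\in B_{r'}$ and using~\eqref{eq:moment}, we get
\begin{equation}\label{eq:Tj}
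\P(R^-_{T_j}\le r)\lesssim s^{-d}\,\E|B_{r'}\cap U_{T_j}|\lesssim s^{-d}\,\E\big[|B_{r'}|X^b\big]\,x_j^{-b}\lesssim2^{-jb}.
\end{equation}

Finally we pass to a deterministic time. Both conditions defining $T_j$ hold after an $x_j$-rich step made from $P_t\ge4x_j$. So~\eqref{eq:rich} and Lemma~\ref{lem:perimeter}(a) give $\E[T_0]\lesssim s^\alpha$ and $\E[T_{j+1}-T_j\mid\F_{T_j}]\lesssim x_j^\alpha$. Choose $J$ with $2^J\le L<2^{J+1}$. If $R_n^-\le r$, then either $R^-_{T_J}\le r$ or
\[n\le T_0+\sum_{j<J}(T_{j+1}-T_j)\ind{R^-_{T_j}\le r}.\]
Since $n=(Ls)^\alpha$ and $\alpha-b\ge\frac12$, Markov's inequality and~\eqref{eq:Tj} give
\[\P(R_n^-\le r)\lesssim2^{-Jb}+L^{-\alpha}\Big(1+\sum_{j<J}2^{j(\alpha-b)}\Big)\lesssim L^{-\gamma+\delta}.\]

\paragraph{The inner radius: lower bound.}
We estimate how long the evasive algorithm keeps its selected corner.

\begin{lem}\label{lem:evasive}
Start from $p\ge2p_\delta$ and always peel opposite to a given corner. This corner survives $n$ steps with probability at least $c\,(1\wedge p\,n^{-1/\alpha})^{\gamma+C\delta}$.
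\end{lem}

\begin{proof}
By monotonicity in $n$ we may assume $\Lambda=n^{1/\alpha}/p\ge1$. Let $I_t$ be the indicator of survival up to time $t$. Put $b=\gamma+\delta$, and fix $b'\in(\gamma+\delta_0,\beta)$ independently of $\delta$.

Let $g(k)=k^b-\frac p2k^{b-1}$, which is negative for $k<p/2$. By Lemma~\ref{lem:corner}(b) and~\eqref{eq:neg}, $I_t\max(g(P_t),0)$ is a submartingale. Therefore $\E_p[I_nP_n^b]\ge p^b/2$.

On the other hand, Lemma~\ref{lem:drift} gives
\[\E_p[I_nP_n^{b'}]\le p^{b'}+C\sum_{t<n}\E_p[I_tP_t^{b'-\alpha}].\]
By Lemma~\ref{lem:corner}(a) with $\ell=p$ and $S=\varnothing$, the corner survives until the perimeter reaches $2^jp$ with probability at most $C2^{-j(\gamma-\delta)}$. Take $J$ with $2^J\le\Lambda<2^{J+1}$. We split the last sum according to the dyadic scale of $P_t$, and use Lemma~\ref{lem:perimeter}(a) below $2^Jp$:
\[\E_p[I_nP_n^{b'}]\lesssim p^{b'}+\sum_{j<J}2^{-j(\gamma-\delta)}(2^jp)^{b'}+2^{-J(\gamma-\delta)}n(2^Jp)^{b'-\alpha}\lesssim p^{b'}\Lambda^{b'-\gamma+\delta}.\]
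H\"older's inequality $\E_p[I_nP_n^b]\le\E_p[I_nP_n^{b'}]^{b/b'}\,\P_p(I_n=1)^{1-b/b'}$ now gives
\[\P_p(I_n=1)\gtrsim\Lambda^{-b(b'-\gamma+\delta)/(b'-b)}\ge\Lambda^{-\gamma-C\delta}.\qedhere\]
\end{proof}

Run the evasive algorithm up to time $m=\eta r^{2\alpha}$. By part (ii) and the tightness of $m^{1/\alpha}/P_m$~\cite[Proposition~1]{CM}, there are small constants $\eta,\eta'$ such that, for $r$ large, $R_m^-\le r$ and $P_m\ge\eta'r^2$ with probability at least $\frac12$. The corner currently selected is at distance $R_m^-$ from $\rho$. If it survives $n$ more steps, then $R_n^-\le r$. So Lemma~\ref{lem:evasive} gives $\P(R_n^-\le r)\gtrsim L^{-\gamma-C\delta}$ as soon as $\eta'r^2\ge2p_\delta$. Replacing $\delta$ by $\delta/C$ completes the proof of Theorem~\ref{thm:main}.\qed

\section{Applications}

\subsection{Almost sure roundness}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
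Apply Theorem~\ref{thm:main} with $n=2^k$ and $L=k^{2u}$. The resulting bounds are summable in $k$ when $u>1/(2\gamma)$ in (i), with $\delta$ small, and when $u>1/(2\beta)$ in (ii). For finite support, any $u>0$ works in (ii). The Borel--Cantelli lemma and the monotonicity of $R_n^\pm$ give all the inequalities. The $\limsup$ is always non-negative, by (i) and $R_n^+\ge R_n^-$.

For the equalities we use a simple fact. If $0\le p_i\le1$, $\sum p_i=\infty$ and $\P(G_i)\to1$, then $\sum p_i\mathbf 1_{G_i}=\infty$ almost surely. Indeed, the ratio of the partial sums tends to $1$ in $L^1$.

\emph{Inner radius.} Fix $0<u<1/(2\gamma)$ and a small $\eta>0$. Put $m_i=\exp(i^{1+\eta})$ and $n_i=m_ii^{2\alpha u}$, so that $m_i+n_i\le m_{i+1}$ for large $i$. The events
\[G_i=\{R^-_{m_i}\le i^\eta m_i^{1/(2\alpha)},\ P_{m_i}\ge i^{-\eta}m_i^{1/\alpha}\}\]
have probability tending to $1$. By Lemma~\ref{lem:evasive}, on $G_i$ and for $i$ large, the corner held at time $m_i$ survives $n_i$ more steps with conditional probability at least $p_i=c\,i^{-(2u+\eta)(\gamma+\eta)}$. For $\eta$ small, $\sum p_i=\infty$. By L\'evy's conditional Borel--Cantelli lemma, almost surely $R^-_{n_i}\le n_i^{1/(2\alpha)}i^{\eta-u}$ for infinitely many $i$. Since $\log n_i\sim i^{1+\eta}$, we conclude by letting $\eta\downarrow0$ and $u\uparrow1/(2\gamma)$.

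\emph{Outer radius.} Let $a<\frac52$, $0<u<1/(2\beta)$ and $x_t=t^{1/\alpha}(\log t)^{2u}$. For small $\eta$, put $G_t=\{P_t\le t^{1/\alpha}(\log t)^\eta\}$, so that $\P(G_t)\to1$. On $G_t$ and for $t$ large, we have $x_t\ge2P_t$, and~\eqref{eq:jump} gives
\[\P(P_{t+1}\ge x_t\mid\F_t)\gtrsim t^{-1}(\log t)^{-2u\beta-\eta/2},\]
which is not summable. So almost surely $P_{t+1}\ge\max(x_t,2P_t)$ for infinitely many $t$.

Let $E_N$ be the event that $R^+_{t+1}\ge c\sqrt{x_t}$ for some $t\ge N$. By~\eqref{eq:bigface}, $\limsup_t\P(E_N\mid\F_t)\ge c$ almost surely. Since $R_t^-\to\infty$, the exploration reveals the whole map, so $E_N\in\F_\infty$. L\'evy's zero--one law gives $\P(E_N)=1$ for every $N$, and we let $u\uparrow1/(2\beta)$.
\end{proof}

\subsection{Swallowing the root}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
If $\rho\in\partial\e_n$, then $R_n^-=0\le r_\delta$, so the upper bound follows from Theorem~\ref{thm:main}(i). For the lower bound, peel opposite to $\rho$. With a probability which is positive and independent of $n$, the first steps only reveal faces and bring the half-perimeter above $2p_\delta$. Then Lemma~\ref{lem:evasive} applies.
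\end{proof}

\section{Labelled trees and the geometric estimates}\label{sec:trees}

\subsection{The coding}

We use the Bouttier--Di Francesco--Guitter bijection~\cite{BDG} for maps with a boundary, see~\cite[Section~6]{BM} and~\cite[Sections~4.1--4.2]{CM}, keeping only the white vertices of the mobiles. It builds $\M^{(p)}_\bullet$ from $p$ independent copies of a labelled tree $\T$ and an independent uniform $\pm1$ bridge of length $2p$, with the following properties.
\begin{itemize}
\item The vertices of the map other than $v_*$ are those of the trees. Up to an additive constant, the labels are the distances to $v_*$.
\item The labels along the boundary form the bridge. The roots of the trees are boundary vertices, and the labels in each tree are shifted by the label of its root.
\item The tree $\T$ is a branching random walk started from $0$: the offspring of distinct vertices, together with their label increments, are i.i.d.
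\item If the labels of one of the trees have range $\Delta$, then any two of its vertices are at distance at most $2\Delta+2$ in the map.
\end{itemize}
The map $\M^{(p)}_\infty$ is built in the same way with one infinite tree. Its boundary labels still form a uniform bridge, labels differ by $1$ along edges, and every vertex has a neighbour with a smaller label.

We also use the scaling limit of an infinite sequence of copies of $\T$, due to Le Gall \& Miermont~\cite[Theorem~1]{LGM}; see~\cite[Section~4.3]{CM} and~\cite{Ma} for $a=\frac52$. After $n$ vertices, the {\L}ukasiewicz path divided by $n^{1/d}$ and the label process divided by $n^{1/(2d)}$ converge jointly. The first limit is a $d$-stable L\'evy process without negative jumps. The second is continuous and, given the first, is a non-degenerate centred Gaussian process.

In particular, among $k$ trees, the largest size is of order $k^d$, the largest absolute label is $O(\sqrt k)$ in probability, and the least label is below $-c\sqrt k$ with probability at least $c$. Since the trees are independent, it follows that for $n,r\ge1$,
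\begin{equation}\label{eq:tree}
\P(|\T|\ge n)\asymp n^{-1/d},\qquad\P(\Delta(\T)\ge r)\lesssim r^{-2},\qquad\P(\min\T<-r)\gtrsim r^{-2},
\end{equation}
where $\Delta(\T)$ and $\min\T$ are the range and the minimum of the labels. Recall also that the range of the bridge exceeds $\lambda\sqrt p$ with probability at most $Ce^{-c\lambda^2}$. Finally, by~\eqref{eq:tails},
\begin{equation}\label{eq:bias}
\P(\M^{(p)}\in E)\asymp p^d\,\E\Big[\ind{\M^{(p)}_\bullet\in E}\big/|\M^{(p)}_\bullet|\Big].
\end{equation}

\subsection{Finite maps}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
(a) The diameter is at most two plus twice the range of all the labels, so the first bound follows from~\eqref{eq:tree} and a union bound. The second follows from $\E[1\wedge(|\T|/y)]\lesssim y^{-1/d}$.

(b) Let $N\ge1$ be the number of vertices within distance $2K\sqrt p+2$ of the boundary. For a large constant $K$ and $1\le n\le p^d$, \eqref{eq:tree} gives $\P(|\T|\ge n,\ \Delta(\T)\le K\sqrt p)\gtrsim n^{-1/d}$. If one of the $p$ trees has this property, then $N\ge n$. So in $\M_\bullet^{(p)}$,
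\begin{equation}\label{eq:N}
\P(N<\eta p^d)\le\exp(-c\eta^{-1/d})\qquad\text{for }0<\eta\le1.
\end{equation}
With (a), this shows that with probability at least $\frac12$ the size of $\M^{(p)}_\bullet$ lies in $[c_0p^d,Cp^d]$ and its diameter is at most $C_0\sqrt p$. We conclude by~\eqref{eq:bias}.

(c) By~\eqref{eq:bias} and~\eqref{eq:N}, decomposing $N$ dyadically, we have in the unpointed map
\[\P(N<\eta p^d)\lesssim\sum_{i\ge0}2^i\eta^{-1}\exp\big(-c(2^i/\eta)^{1/d}\big)\lesssim\exp(-c'\eta^{-1/d}).\]
For the complementary event we point the map at one of the $N$ vertices. If $v_*$ is within distance $2K\sqrt p+2$ of the boundary, then the aperture is at most $4K\sqrt p+4$ plus twice the range of the bridge. Hence, for large $\lambda$,
\[\P(\aper\M^{(p)}\ge\lambda\sqrt p,\ N\ge\eta p^d)\le\frac{\E[N;\aper\M^{(p)}\ge\lambda\sqrt p]}{\eta p^d}\lesssim\eta^{-1}e^{-c\lambda^2}.\]
Take $\eta=\lambda^{-d}$.

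(d) Put $s=r^2$. By (a) we may assume that $\lambda$ is large. Given $m\in\mathbb Z$, call a vertex \emph{low} if its label is at most $m+3r$. We first prove that, for any finite forest of independent copies of $\T$ with prescribed root labels,
\begin{equation}\label{eq:low}
\P(\text{no label is below }m\text{, and at least }\lambda s^d\text{ vertices are low})\le e^{-c\lambda}.
\end{equation}

Let $n=Ks^d$, with $K$ a constant so large that $\P(|\T|\le n,\ \min\T<-3r)\ge c/s$; this is possible by~\eqref{eq:tree}. We reveal the forest by repeatedly picking a known vertex whose offspring is still hidden. If it is not low, we reveal its offspring. If it is low, we perform a \emph{trial}: we reveal the offspring of the first $\xi=|\T'|\wedge n$ vertices, in depth-first order, of the subtree $\T'$ that it spans. The trial \emph{succeeds} if $|\T'|\le n$ and $\T'$ contains a label smaller than that of its root by more than $3r$.

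The trials are i.i.d., and $\E[\xi/n]\lesssim1/s$ by~\eqref{eq:tree}. So for a small constant $\vartheta>0$,
\[\E[e^{\vartheta\xi/n};\text{failure}]\le1-c/s+2\vartheta\,\E[\xi/n]\le1.\]
The product of the variables $e^{\vartheta\xi/n}\ind{\text{failure}}$ over successive trials is thus a supermartingale. On the event in~\eqref{eq:low} all the trials fail. Moreover their lengths $\xi$ add up to at least $\lambda s^d$, because the offspring of each low vertex is revealed during a trial. This proves~\eqref{eq:low}.

Now consider the forest coding $\M^{(p)}_\bullet$, with the first root labelled $0$. Suppose that at least $\lambda s^d$ of its vertices are within distance $2r$ of $v_*$, and that its least label lies in $(-(j+1)r,-jr]$ for a given $j\ge0$. With $m=-(j+1)r$, all these vertices are low. There are two cases.
\begin{itemize}
\item If $j\ge3$, reveal the forest until a low vertex appears. By~\eqref{eq:tree} and the bound on the bridge, this happens with probability at most $Cp/(j^2s)$. Then apply~\eqref{eq:low} to the part still hidden.
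\item If $j\le2$, reveal the offspring of $\lambda s^d/2$ vertices. By (a), the forest is large enough for this with probability at most $Cp/s$. Then apply~\eqref{eq:low}, with $\lambda/2$, to the part still hidden.
\end{itemize}
Summing over $j$, the ball of radius $2r$ around $v_*$ has at least $\lambda s^d$ vertices with probability at most $C(p/s)e^{-c\lambda}$.

It remains to move the centre to $\rho$. If $|B_r|\ge\lambda s^d$ and $|\M^{(p)}_\bullet|\le K'\lambda s^d$, then the uniform vertex $v_*$ falls in $B_r$ with conditional probability at least $1/K'$. In that case its ball of radius $2r$ contains $B_r$. Using (a), we get
\[\P(|B_r|\ge\lambda s^d)\lesssim(p/s)\big(K'^{-1/d}+K'e^{-c\lambda}\big),\]
and we take $K'=e^{c\lambda/2}$.
\end{proof}

\subsection{Infinite maps}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
We may assume that $\lambda$ is large.

(a) Put $s=r^2$ and $r'=(1+2C_0)r$. Run the metric algorithm for $m=K\lambda s^\alpha$ steps, where $K$ is a large constant. Let $Z$ be the number of inner vertices of $\e_m$ within distance $r'$ of $\rho$, the distance being measured in $\e_m$.

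By Lemma~\ref{lem:perimeter}(a), \eqref{eq:rich} and a Chernoff bound, the following holds outside an event of probability $Ce^{-c\lambda}$: at least half of the steps start from $P_t\ge4s$, and at least $\lambda/c_0$ steps are $s$-rich and swallow a closest corner. If moreover $\tau_r>m$, each of these rich steps contributes $c_0s^d$ new vertices to $Z$, so $Z\ge\lambda s^d$. If instead $\tau_r\le m$, then $Z\ge|B_r|$. So it suffices to bound $\P_p(Z\ge\lambda s^d)$.

This event belongs to $\F_m$, and in the pointed map it implies $|B_{r'}|\ge\lambda s^d$. By~\eqref{eq:ac}, Lemma~\ref{lem:perimeter}(b) and Proposition~\ref{prop:finite}(d), for every $x\ge s$,
\[\P_p(Z\ge\lambda s^d)\le\P_p(P_m>x)+\frac xp\,\P^\bullet_p(|B_{r'}|\ge\lambda s^d)\lesssim\Big(\frac{\lambda^{1/\alpha}s}x\Big)^\beta+\frac xs\,e^{-c\lambda}.\]
Take $x=se^{c\lambda/2}$.

(b) Let $r=\lfloor\lambda\sqrt p/3\rfloor$. If the aperture is at least $\lambda\sqrt p$, then some initial corner lies outside $B_r$. This event belongs to $\F_{\tau_r}$, and in the pointed map it implies that the aperture exceeds $r$. By~\eqref{eq:bias} and Proposition~\ref{prop:finite}(a) and (c), for every $K\ge1$,
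\[\P(\aper\M_\bullet^{(p)}>r)\le\P(|\M^{(p)}_\bullet|>Kp^d)+CK\,\P(\aper\M^{(p)}>r)\lesssim K^{-1/d}+Ke^{-c\lambda}.\]
Choosing $K=e^{c\lambda/2}$ bounds this by $Ce^{-c'\lambda}$. By part (a) and Lemma~\ref{lem:perimeter}(b), we have $\P_p(P_{\tau_r}>K'r^2)\lesssim K'^{-c}$ for $K'\ge1$. Hence~\eqref{eq:ac} gives
\[\P(\aper\M^{(p)}_\infty\ge\lambda\sqrt p)\lesssim K'^{-c}+K'\lambda^2e^{-c'\lambda},\]
and we take $K'=e^{c'\lambda/2}$.

(c) The boundary labels form a uniform bridge of length $2p$. With probability at least $c$, its minimum over the other $p$ corners is smaller by at least $c\sqrt p$ than its minimum over the $p$ given ones. This follows from Donsker's theorem for large $p$, and the probability is positive for each $p\ge2$. From a corner achieving the former minimum, follow an infinite path with decreasing labels. Since labels change by $1$ along edges, this path stays at distance at least $c\sqrt p$ from the given corners.
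\end{proof}

\end{document}
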